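\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\DG}{\mathcal D_G}

\title[MLS rigidity with one contracting action]{Marked Length Spectrum Rigidity with One Contracting Action, and Its Failure in Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wan, Xu and Yang proved that two actions with contracting property and the same marked length spectrum have roughly isometric orbits. We show that one contracting action is enough, provided that it is proper and the other action is cobounded. When neither metric is assumed to be contracting, the marked length spectrum of an acylindrically hyperbolic group still determines a roughly geodesic metric up to a sublinear error. It need not do so up to a bounded error: the mapping class group of a closed surface of genus at least three carries two roughly geodesic metrics, quasi-isometric to a word metric, with the same marked length spectrum and unbounded difference. So does every product of at least three non-elementary hyperbolic groups. This answers a question of Nguyen and Wang in the negative.
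\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}

On a closed negatively curved manifold, each non-trivial free homotopy class contains exactly one closed geodesic. The lengths of these geodesics form the \emph{marked length spectrum} (MLS), and Burns and Katok \cite{BK85} conjectured that it determines the metric. Furman \cite{Fur02} studied a coarse form of this problem. The MLS of a left-invariant pseudo-metric $d$ on a group $G$ is the function
\[
\ell_d(g)=\lim_{n\to\infty}\frac{d(1,g^n)}{n},
\]
and the MLS of an isometric action on a space $X$ is that of the \emph{orbit metric} $d_X(go,g'o)$, where $o\in X$ is a basepoint.

\begin{question}\label{Q:main}
If $d_1$ and $d_2$ have the same MLS, is $|d_1-d_2|$ bounded?
\end{question}

Some restriction is needed, because $d$ and $d+\sqrt d$ always have the same MLS \cite{NW22}. For a finitely generated group, the usual setting is the class $\DG$ of left-invariant metrics that are roughly geodesic and quasi-isometric to a word metric. Within $\DG$ the answer is yes for hyperbolic groups (Furman \cite{Fur02}), for toral relatively hyperbolic groups (Fujiwara \cite{Fuj15}), and for all relatively hyperbolic groups (Nguyen--Wang \cite{NW22}). It is no for the product of the integer Heisenberg group with $\mathbb Z$ (Breuillard \cite[\S8.3]{Bre14}). This led to the following question.

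\begin{question}[{Nguyen--Wang \cite[Question 1.6]{NW22}}]\label{Q:NW}
Is the answer to Question~\ref{Q:main} positive within $\DG$ when $G$ is a product of hyperbolic groups, a mapping class group, or a hierarchically hyperbolic group?
\end{question}

Wan, Xu and Yang \cite{WXY} placed the hypothesis on the actions instead of the group. Their main theorem gives a positive answer to Question~\ref{Q:main} when \emph{both} $d_1$ and $d_2$ are orbit metrics of actions with contracting property. This does not settle Question~\ref{Q:NW}, since contraction is not preserved by quasi-isometries. For instance, a pseudo-Anosov element is contracting in Teichm\"uller space \cite{Min96}, but need not be contracting in a Cayley graph \cite{RV21}.

The goal of this paper is to find out how much of the contracting hypothesis is needed.

\subsection{MLS rigidity with one contracting action}

The first result removes the contracting hypothesis from one of the two metrics.

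\begin{theorem}\label{T:one}
Suppose that $G$ acts on a geodesic metric space with contracting property, and let $d_1$ be an orbit metric. Let $d_2$ be any roughly geodesic left-invariant pseudo-metric on $G$. Then $|d_1-d_2|$ is bounded if and only if $d_1$ and $d_2$ have the same MLS and every $d_1$-bounded subset of $G$ is $d_2$-bounded.
\end{theorem}

The last condition is automatic for a proper action, so we obtain the following.

\begin{corollary}\label{C:one}
Suppose that a group $G$, not virtually cyclic, acts properly on a geodesic metric space $X_1$ with a contracting element, and coboundedly on an arbitrary geodesic metric space $X_2$. If the two actions have the same MLS, then the orbit map $Go_1\to Go_2$ is a rough isometry.
\end{corollary}

For example, one may compare a rank-one CAT(0) metric with any word metric, with no information about contraction in the Cayley graph. The inequality $d_1\le d_2+C$ in Theorem~\ref{T:one} comes from the argument of \cite{WXY}; the reverse inequality is new. Note that \cite{WXY} allows both actions to be non-cobounded, so we trade the contracting property of the second action for coboundedness. Cantrell and Reyes \cite{CR24} also compare a negatively curved action with an arbitrary cobounded one, but their estimates concern ratios of stable lengths.

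\subsection{MLS rigidity without contraction}

If neither metric is contracting, negative curvature of the group still gives rigidity to first order.

\begin{theorem}\label{T:asym}
Let $G$ be a finitely generated acylindrically hyperbolic group. Then $d_1,d_2\in\DG$ have the same MLS if and only if $d_1(1,g)/d_2(1,g)\to1$ as $g\to\infty$.
\end{theorem}

The proof combines the method of Theorem~\ref{T:one} with Sisto's geometric separation argument \cite{Sis16}. It is close to recent work of Ding and Yang, who use connectors of sublinear length to study growth in these groups \cite{DY26a}, and who show that generic elements have almost maximal stable word length \cite{DY26b}.

One would like to replace the sublinear error by a bounded one, and so remove the contracting hypothesis from the metrics altogether. Our main result shows that this is impossible.

\begin{theorem}\label{T:fail}
Let $G$ be either
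\begin{enumerate}[(1)]
\item the mapping class group of a closed orientable surface of genus at least $3$, or
\item a direct product of at least three finitely generated acylindrically hyperbolic groups.
\end{enumerate}
For every unbounded non-decreasing function $\rho:[0,\infty)\to[0,\infty)$ there are $d_1,d_2\in\DG$ such that
\[
d_1\le d_2\le d_1+\rho(d_1)\qquad\text{and}\qquad \sup\,(d_2-d_1)=\infty .
\]
In particular, $\DG$ contains two metrics with the same MLS and unbounded difference.
\end{theorem}

Thus the answer to Question~\ref{Q:NW} is negative for each of its three classes. Moreover, mapping class groups act properly with contracting property on Teichm\"uller space. Hence it is not enough in Corollary~\ref{C:one} that the group admit some contracting action; the hypothesis has to be placed on one of the two actions being compared.

The metrics of Theorem~\ref{T:fail} come from metrically proper cobounded actions on graphs that are not locally finite (Remark~\ref{R:real}). We also give a counterexample with word metrics on a product $\Gamma\times\mathbb Z$, where $\Gamma$ is hyperbolic (Proposition~\ref{P:word}). We do not decide Question~\ref{Q:main} for two word metrics on a mapping class group, and our construction does not cover genus $2$ or $F_2\times F_2$.

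\subsection{Key technique: transfer between commuting subgroups}

In Theorem~\ref{T:fail}, the metric $d_1$ is obtained from $d_2$ by giving a fixed discount to a sparse family of long elements $g$. A path that has to traverse $g$ may instead postpone part of the work. It passes what remains from one subgroup to a commuting one, halving it each time, and so carries it past whatever comes next. We arrange the costs so that this earns the same discount in $d_2$, as long as enough further moves follow. Along the powers of an element there is nearly always enough room, so the MLS does not see the discount. For suitable products $g_1\cdots g_n$ there is not, and the $n$ discounts add up. The lower bound needed here is proved with quasimorphisms.

The idea of passing work along a chain of commuting elements, in amounts that change geometrically, is taken from the examples of Rafi and Verberne \cite{RV21}.

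\subsection*{Structure of the paper}
Section~\ref{S:prelim} recalls contracting subsets, the Extension Lemma and quasimorphisms. Theorems~\ref{T:one} and \ref{T:asym} are proved in Section~\ref{S:rigid}. Section~\ref{S:fail} constructs non-rigid metrics under an algebraic hypothesis. Section~\ref{S:appl} verifies this hypothesis for the groups of Theorem~\ref{T:fail} and gives the example with word metrics.

\section{Preliminaries}\label{S:prelim}

\subsection{Notations and definitions}

For a left-invariant pseudo-metric $d_i$ we write $|g|_i=d_i(1,g)$ and $\ell_i=\ell_{d_i}$, so that $\ell_i(g)\le|g|_i$. If $G$ is finitely generated, $|g|$ denotes a fixed word length.

A \emph{$\delta$-chain} for $d$ is a sequence $y_0,\dots,y_m$ with $\bigl|d(y_i,y_j)-|i-j|\bigr|\le\delta$ for all $i,j$. We call $d$ \emph{roughly geodesic} if, for some $\delta$, any two points are the endpoints of a $\delta$-chain. The orbit metric of a cobounded action on a geodesic space is roughly geodesic.

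\begin{remark}\label{R:real}
Conversely, let $d$ be a roughly geodesic left-invariant metric on $G$, with constant $\delta\ge1$. For each $\delta$-chain $y_0,\dots,y_m$ take a path with $m$ unit edges, and join its $i$-th vertex to $y_i\in G$ by an edge of length $\delta$. The group acts coboundedly on the resulting metric graph, and the orbit metric lies between $d$ and $d+3\delta$.
\end{remark}

\subsection{Contracting subsets and the Extension Lemma}

Let $G$ act on a geodesic metric space $(X,d)$ with basepoint $o$. For $Z\subseteq X$, let $\pi_Z(x)$ denote any point of $Z$ within distance $d(x,Z)+1$ of $x$. The set $Z$ is \emph{contracting} if there is $C$ such that geodesics at distance at least $C$ from $Z$ have projections of diameter at most $C$. After enlarging $C$, the following hold for all $x,y\in X$ \cite[\S2.2]{WXY}.
\begin{itemize}
\item[(P1)] $d(\pi_Z(x),\pi_Z(y))\le d(x,y)+C$.
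\item[(P2)] If $d(\pi_Z(x),\pi_Z(y))>C$, then every geodesic $[x,y]$ passes within $C$ of both projections, and
\[
d(x,y)\ge d(x,\pi_Z(x))+d(\pi_Z(x),\pi_Z(y))+d(\pi_Z(y),y)-C .
\]
\end{itemize}
An element $h$ is \emph{contracting} if $n\mapsto h^no$ is a quasi-isometric embedding with contracting image. The action has \emph{contracting property} if there are two contracting elements whose orbits have bounded intersection, that is, whose $r$-neighbourhoods meet in a bounded set for every $r$. This holds for non-elementary actions on hyperbolic spaces. It also holds for proper actions with a contracting element, unless $G$ is virtually cyclic \cite[\S2.4]{WXY}.

We use Yang's Extension Lemma \cite{Yang19} in the following form. It is the Extension Lemma of \cite[\S3]{WXY} combined with the projection bounds for admissible paths in \cite[\S2.3]{WXY}.

\begin{lemma}\label{L:ext}
Suppose that the action has contracting property. There are contracting elements $h_1,h_2,h_3$ and a constant $C\ge1$ such that \textup{(P1)} and \textup{(P2)} hold for all translates of the sets $\langle h_i\rangle o$, and the following is true. For each $g$ with $d(o,go)>C$ there is $h\in\{h_1,h_2,h_3\}$ such that, for every $f\in\langle h\rangle$ with $d(o,fo)>C$, if we put
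\[
w=gf,\qquad Z_k=w^k\langle h\rangle o,\qquad a_k=w^{k-1}go,\qquad b_k=w^ko,\qquad \pi_k=\pi_{Z_k},
\]
then $\pi_k(Z_j)$ lies within $C$ of $a_k$ for $j<k$, and within $C$ of $b_k$ for $j>k$.
\end{lemma}

Observe that $a_k,b_k\in Z_k$, that $d(a_k,b_k)=d(o,fo)$, and that $d(b_k,a_{k+1})=d(o,go)$. The assumption $d(o,go)>C$ is harmless when we compare two lengths of $g$ up to a bounded error. Indeed, if it fails, we may replace $g$ by $gg_0$ for a fixed $g_0$ with $d(o,g_0o)>2C$.

\subsection{Quasimorphisms}

Let $Q(G)$ be the vector space of \emph{homogeneous quasimorphisms} of $G$. These are the functions $\phi:G\to\mathbb R$ that satisfy $\phi(g^n)=n\phi(g)$ for all $n\in\mathbb Z$ and have finite \emph{defect} $\sup_{g,g'}|\phi(gg')-\phi(g)-\phi(g')|$. They are invariant under conjugation and additive on commuting elements.

\section{Marked length spectrum rigidity}\label{S:rigid}

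\subsection{Crossing a periodic family of axes}

A metric with no contracting property gives us only coarse paths in $X$, which need not stay near the sets $Z_k$. The next lemma shows that such a path still crosses these sets in order, and that it pays for its distance from them.

\begin{lemma}\label{L:cross}
In the notation of Lemma~\ref{L:ext}, let $J\ge1$ and assume that $r:=\frac12d(o,fo)>J+4C$. Let $o=x_0,x_1,\dots,x_m=w^no$ be points with $d(x_i,x_{i+1})\le J$. Then there are indices $0=j_0<j_1<\dots<j_n\le m$ with the following properties.
\begin{enumerate}[(1)]
\item For $1\le k\le n$, the distance $d(\pi_k(x_i),a_k)$ is at most $2C$ for $i=j_{k-1}$, greater than $r$ for $i=j_k$, and at most $2r$ for $j_{k-1}\le i\le j_k$.
\item For $1\le k<n$,
\[
d(x_{j_k},x_{j_{k+1}})\ge d(o,go)+d(x_{j_k},Z_k)+d(x_{j_{k+1}},Z_{k+1})-5C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first check the usual Behrstock inequality: for every $x\in X$,
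\begin{equation}\label{E:beh}
\min\{d(\pi_k(x),b_k),\ d(\pi_{k+1}(x),a_{k+1})\}\le2C .
\end{equation}
Put $p=\pi_k(x)$ and $q=\pi_{k+1}(x)$, and suppose that both distances exceed $2C$. As $\pi_k(q)$ is within $C$ of $b_k$, (P2) gives $d(x,q)\ge d(x,p)+d(p,b_k)-2C>d(x,p)$. By symmetry $d(x,p)>d(x,q)$, which is absurd.

We choose the indices inductively. Suppose that $d(\pi_k(x_{j_{k-1}}),a_k)\le2C$; this holds for $k=1$ because $x_0\in Z_0$. The point $\pi_k(x_m)$ is within $C$ of $b_k$, so it is farther than $r$ from $a_k$. Let $j_k$ be the first index after $j_{k-1}$ with $d(\pi_k(x_{j_k}),a_k)>r$. By (P1) this distance is at most $r+J+C\le 2r$. Consequently
\begin{equation}\label{E:mid}
d(\pi_k(x_{j_k}),b_k)\ge r-J-C>3C,
\end{equation}
and \eqref{E:beh} gives $d(\pi_{k+1}(x_{j_k}),a_{k+1})\le2C$. This continues the induction and proves (1).

For (2), put $x=x_{j_k}$ and $x'=x_{j_{k+1}}$. By (1) and \eqref{E:beh}, the point $\pi_k(x')$ is within $2C$ of $b_k$. By \eqref{E:mid} we may apply (P2) to $Z_k$, and we get
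\[
d(x,x')\ge d(x,Z_k)+d(b_k,x')-3C .
\]
Next, $\pi_{k+1}(b_k)$ is within $C$ of $a_{k+1}$, while $\pi_{k+1}(x')$ is farther than $r$ from $a_{k+1}$. Applying (P2) to $Z_{k+1}$ gives
\[
d(b_k,x')\ge d(b_k,a_{k+1})+d(x',Z_{k+1})-2C .
\]
The two inequalities together prove (2).
\end{proof}

\subsection{MLS rigidity with one contracting action}

\begin{proof}[Proof of Theorem~\ref{T:one}]
The two conditions are clearly necessary, so assume that they hold. It suffices to bound $\bigl||g|_1-|g|_2\bigr|$ for those $g$ with $|g|_1>C$.

\medskip
\textbf{Step 1: $d_1\le d_2+C_1$ for some $C_1\geq 0$.}
This is the argument of \cite{WXY}. In each $\langle h_i\rangle$ fix an element $f$ with $\frac12|f|_1>1+4C$. Given $g$, form $w=gf$ as in Lemma~\ref{L:ext}. Apply Lemma~\ref{L:cross} with $J=1$ to points taken in order along a geodesic $[o,w^no]$. This gives $|w^n|_1\ge(n-1)(|g|_1-5C)$. Hence
\[
|g|_1-5C\le\ell_1(w)=\ell_2(w)\le|g|_2+|f|_2 ,
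\]
and $f$ takes only three values.

\medskip
\textbf{Step 2: $d_2\le d_1+C_2$ for some $C_2$.}
Let $\delta$ be a rough geodesic constant for $d_2$, and put $J=1+\delta+C_1$. In each $\langle h_i\rangle$ fix a new element $f$ with $r=\frac12|f|_1>J+4C$. In this step $O(1)$ denotes a quantity bounded independently of $g$.

Given $g$, form $w=gf$, and take a $\delta$-chain $1=y_0,\dots,y_m=w^n$ for $d_2$. By Step 1, the points $x_i=y_io$ satisfy the hypothesis of Lemma~\ref{L:cross}. We have $m\le|w^n|_2+\delta$ and $\ell_2(w)=\ell_1(w)\le|w|_1$. So $m\le(n-1)(|w|_1+1)$ once $n$ is large. For such an $n$ there is $k\in\{1,\dots,n-1\}$ with $j_{k+1}-j_k\le|w|_1+1$. The elements $y=y_{j_k}$ and $y'=y_{j_{k+1}}$ therefore satisfy
\begin{equation}\label{E:short}
d_2(y,y')\le|g|_1+O(1).
\end{equation}
By Step 1 the same bound holds for $d_1(y,y')$. Comparing it with Lemma~\ref{L:cross}(2), we find that $d(yo,Z_k)$ and $d(y'o,Z_{k+1})$ are $O(1)$. By Lemma~\ref{L:cross}(1), the projections of these two points are within $4r$ of $b_k$ and $b_{k+1}$ respectively. Thus $d_1(y,w^k)$ and $d_1(y',w^{k+1})$ are $O(1)$.

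Since $d_1$-bounded sets are $d_2$-bounded, $d_2(y,w^k)$ and $d_2(y',w^{k+1})$ are $O(1)$ as well. Now \eqref{E:short} gives
\[
|g|_2\le d_2(w^k,w^{k+1})+|f|_2\le|g|_1+O(1). \qedhere
\]
\end{proof}

Corollary~\ref{C:one} follows, since $d_1$-bounded sets are finite for a proper action.

\begin{remark}
The condition on bounded sets does not follow from the other hypotheses. Let $G=F_2\times P$, where $P$ is an infinite finitely generated torsion group. Let $d_1$ come from the action on the Cayley tree of $F_2$, and let $d_2$ be a product word metric. Then $\ell_1=\ell_2$, but $d_2-d_1$ is unbounded on $P$.
\end{remark}

\subsection{Asymptotic rigidity for acylindrically hyperbolic groups}

In this subsection $G$ is finitely generated, and its action on a hyperbolic geodesic space $X$ is non-elementary and acylindrical \cite{Osi16}. We apply Lemma~\ref{L:ext} to this action. The next lemma is a form of geometric separation \cite{Sis16}; we include the short proof.

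\begin{lemma}\label{L:sep}
There is $\theta>0$ such that for every $K$ there is $R$ with the following property. Let $Z=u\langle h\rangle o$ with $u\in G$ and $h\in\{h_1,h_2,h_3\}$. Suppose that $|y^{-1}y'|\le K$ and $d(\pi_Z(yo),\pi_Z(y'o))\ge\theta$. If $\pi_Z(yo)=uh^to$, then $|y^{-1}uh^t|\le R$.
\end{lemma}

\begin{proof}
By acylindricity, choose $\theta>C$ so that, for any two points at distance at least $\theta$, only finitely many elements move both by at most $2C+2$. After a translation we have $uh^t=1$, and we must show that $y$ lies in a finite set depending on $K$.

Write $\pi_Z(y'o)=h^so$. By (P1), there are finitely many possibilities for $(h,s,y^{-1}y')$. Fix one of them, together with a geodesic $[o,y^{-1}y'o]$ and a finite $1$-net in it. By (P2), the points $y^{-1}o$ and $y^{-1}h^so$ are within $C+1$ of two points of the net. If $y_1$ and $y_2$ give the same two points, then $y_1y_2^{-1}$ moves both $o$ and $h^so$ by at most $2C+2$. So each pair of points accounts for finitely many $y$.
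\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:asym}]
If the ratio tends to $1$, then clearly $\ell_1=\ell_2$. Conversely, assume that $\ell_1=\ell_2$, and fix $\epsilon\in(0,1)$. Let $|g|$ be large in terms of $\epsilon$, with $d(o,go)>C$. Form $w=gf$ with $f=h^{\lceil\epsilon|g|\rceil}$, so that $r$ is comparable to $\epsilon|g|$. The implicit constants below depend on neither $\epsilon$ nor $g$.

Take a $\delta$-chain $1=y_0,\dots,y_m=w^n$ for $d_1$. The points $y_io$ have uniformly bounded steps, so Lemma~\ref{L:cross} applies. For each $k$ we mark an index $i_k\in[j_{k-1},j_k]$.

If $j_k-j_{k-1}\ge2|g|_1$, call $k$ \emph{long} and let $i_k$ be a midpoint of the interval. Otherwise, cut the interval into at most $(r-2C)/\theta$ subintervals of length at most $K$. This is possible with $K$ depending only on $\epsilon$. Over the whole interval the projection to $Z_k$ moves by at least $r-2C$, so it moves by at least $\theta$ over some subinterval. Let $i_k$ be the first index of that subinterval. By Lemma~\ref{L:sep}, the element $y_{i_k}$ is within a word distance $R(\epsilon)$ of some $w^kh^t$. Here $|t|=O(\epsilon|g|)$ by Lemma~\ref{L:cross}(1). Therefore $d_1(y_{i_k},w^k)=O(\epsilon|g|)$.

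If $k$ or $k+1$ is long, then $i_{k+1}-i_k\ge|g|_1-1$. If neither is, then $i_{k+1}-i_k\ge|w|_1-O(\epsilon|g|)$. In both cases $i_{k+1}-i_k\ge|g|_1-O(\epsilon|g|)$. Summing over $k$, using $m\le|w^n|_1+\delta$ and letting $n\to\infty$, we obtain
\[
|g|_1-O(\epsilon|g|)\le\ell_1(w)=\ell_2(w)\le|g|_2+O(\epsilon|g|).
\]
Exchanging $d_1$ and $d_2$ and letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Failure of MLS rigidity}\label{S:fail}

\subsection{Commuting frames}

\begin{definition}\label{D:frame}
A \emph{commuting frame} for a group $G$ consists of:
\begin{itemize}
\item a quasimorphism $\tau\in Q(G)$;
\item a finite connected graph $\Lambda$ with at least one edge, in which every edge lies in a triangle;
\item an element $z_v\in G$ and a finite set $B_v\subseteq G$ for each vertex $v$ of $\Lambda$.
\end{itemize}
Writing $H_v=\langle z_v,B_v\rangle$, we require the following.
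\begin{itemize}
\item[(F1)] If $v$ and $v'$ are adjacent, then $H_v$ centralises $H_{v'}$.
\item[(F2)] $G$ has a finite symmetric generating set $S$, each element of which centralises some $H_v$.
\item[(F3)] For every $v$ we have $\tau(z_v)>0$. For every $v$ and $L\ge1$, the restrictions of the elements of $Q(G)$ to the semigroup generated by $z_v^LB_v$ form an infinite-dimensional space.
\end{itemize}
\end{definition}

The rest of this section proves the following theorem.

\begin{theorem}\label{T:frame}
Suppose that $G$ has a commuting frame, and let $\rho:[0,\infty)\to[0,\infty)$ be unbounded and non-decreasing. Then there are $d_1,d_2\in\DG$ with $d_1\le d_2\le d_1+\rho(d_1)$ and $\sup(d_2-d_1)=\infty$.
\end{theorem}

We begin with some normalisations. Rescale $\tau$ so that its defect is at most $1$. Replace each $z_v$ by a power so that $\tau\ge2$ on the set $P_v=\{z_v\}\cup z_vB_v$. A \emph{$v$-word} is a word in the alphabet $P_v$, without inverses; we use the same symbol for the element it represents. Choose $M$ with $|p|\le M$ and $|\tau(p)|+1\le M$ for all $p\in S\cup\bigcup_vP_v$. Adding a letter at either end of a $v$-word then increases $\tau$ by an amount in $[1,M]$.

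The graph $\Lambda$ is connected and not bipartite. So there is $\Delta\ge1$ such that any two vertices, equal or not, are joined by a walk of length exactly $\Delta$. Fix a vertex $v_0$, and put
\begin{equation}\label{E:c}
M_0=2M+3,\qquad c=(2\Delta+1)M_0+1 .
\end{equation}

\subsection{Rails}

Let $v,v'$ be adjacent. Let $U$ be a non-empty $v$-word and let $U'$ be a $v'$-word, possibly empty, with $\tau(U')\le\frac23\tau(U)$. For $t\in[0,1]$, let $U_t$ be the longest prefix of $U$ with $\tau(U_t)\le t\tau(U)$. Let $U'_t$ be the longest suffix of $U'$ with $\tau(U'_t)\le t\tau(U')$. The \emph{rail} $(U,U')$ is the map
\[
\beta:[0,1]\to G,\qquad \beta(t)=U_t\,(U'_t)^{-1}.
\]
It runs from $1$ to $UU'^{-1}$. Its \emph{duration} is $\lambda=\tau(U)-\tau(U')$, and $\tau(U)\le 3\lambda$.

\begin{lemma}\label{L:rail}
Let $0\le t\le t'\le1$ and $\alpha=t'-t$. Then $\beta(t)^{-1}\beta(t')=uu'^{-1}$, where $u$ and $u'$ are subwords of $U$ and $U'$ with at most $3\alpha\lambda+M$ letters each, and
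\[
|\tau(u)-\alpha\tau(U)|\le M+1,\qquad|\tau(u')-\alpha\tau(U')|\le M+1 .
\]
In particular, $|\tau(\beta(t)^{-1}\beta(t'))-\alpha\lambda|\le M_0-1$.
\end{lemma}

\begin{proof}
Write $U_{t'}=U_tu$ and $U'_{t'}=u'U'_t$. The formula follows from (F1). Since $t\tau(U)-M\le\tau(U_t)\le t\tau(U)$, the difference $\tau(U_{t'})-\tau(U_t)$ is within $M$ of $\alpha\tau(U)$. This difference is at least the number of letters of $u$, and it is within $1$ of $\tau(u)$. The same argument applies to $u'$. Finally, $\tau(uu'^{-1})=\tau(u)-\tau(u')$ because $u$ and $u'$ commute.
\end{proof}

For $n=1,2,\dots$ in turn we now build a finite family of rails, called \emph{stage $n$}. The index $n$ is suppressed from the notation, except in $L_n$ and $T_n$.

\medskip
\textbf{Step 1.} Choose integers $m_1,\dots,m_n$ successively so that, with $k_i=\Delta(m_i+1)$,
\begin{equation}\label{E:m}
m_i\ge3n+c\sum_{i'<i}k_{i'} .
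\end{equation}
For each $i$ take a set $\mathcal K_i$ of $m_i+3$ \emph{colours}. Different indices and different stages use disjoint sets of colours.

\medskip
\textbf{Step 2.} Choose a positive integer $L_n$ with
\begin{equation}\label{E:L}
L_n\ge6n'T_{n'}+M\qquad\text{for all }n'<n .
\end{equation}
Call a non-empty $v$-word \emph{sparse} if it is a concatenation of blocks, each made of $L_n$ letters $z_v$ followed by one letter from $z_vB_v$. We choose
\begin{itemize}
\item a sparse $v_0$-word $a_i$ for each $1\le i\le n$, and
\item a sparse $v$-word $b_{\kappa,j,v}$ for each $i$, each $\kappa\in\mathcal K_i$, each $1\le j<k_i$ and each vertex $v$.
\end{itemize}
By (F3), this can be done so that the evaluation maps $Q(G)\to\mathbb R$ at these words are linearly independent modulo the evaluations at the elements $z_v$. Hence there are $\phi_i,\phi_{\kappa,j}\in Q(G)$ such that
\[
\phi_i(a_i)=\tau(a_i),\qquad \phi_{\kappa,j}(b_{\kappa,j,v})=\tau(b_{\kappa,j,v})\ \text{ for all }v,
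\]
and such that each of them vanishes on every $z_v$ and on all the other words chosen in this step.

\medskip
\textbf{Step 3.} Choose a large number $T=T_n$. Let $g_i$ be the largest power of $a_i$ with $\tau(g_i)\le T$. Let $D_{\kappa,j,v}$ be the largest power of $b_{\kappa,j,v}$ with $\tau(D_{\kappa,j,v})\le2^{-j}T$. For $\kappa\in\mathcal K_i$, also put $D_{\kappa,0,v_0}=g_i$, and let $D_{\kappa,k_i,v}$ be the empty word. Stage $n$ consists of the following rails.
\begin{itemize}
\item The \emph{main rail} $(g_i,\varnothing)$, for each $i$.
\item The \emph{transfer rails} $(D_{\kappa,j,v},D_{\kappa,j+1,v'})$ of colour $\kappa\in\mathcal K_i$ and \emph{level} $j\in\{0,\dots,k_i-1\}$. There is one for each oriented edge $(v,v')$, with $v=v_0$ if $j=0$.
\end{itemize}
We take $T$ so large that all these pairs satisfy $\tau(U')\le\frac23\tau(U)$, that $\tau(g_i)\ge T/2$, and that
\begin{equation}\label{E:T}
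\rho(T_n/2)\ge2c\sum m_i ,
\end{equation}
where the sum runs over all indices of all stages up to $n$. The proof of Lemma~\ref{L:gap} imposes further lower bounds on $T$. They depend only on the earlier stages and on Steps 1 and 2 of stage $n$.

\subsection{The two metrics}

There are three kinds of \emph{moves}. Each move has a \emph{value} in $G$ and a \emph{cost}.
\begin{itemize}
\item A \emph{step} has value in $S\cup\{1\}$ and cost $c$.
\item A \emph{ride} is given by a rail $\beta$ of any stage, of duration $\lambda$, and by two parameters $t,t'\in[0,1]$. Its value is $\beta(t)^{-1}\beta(t')$, and its \emph{extent} is the signed number $\alpha=t'-t$. Its cost is
\[
|\alpha|\lambda+c\ \text{ on a transfer rail},\qquad |\alpha|(\lambda+ck_i)+c\ \text{ on the main rail }(g_i,\varnothing).
\]
A ride on a transfer rail has the colour and level of that rail. No other move has a colour.
\item A \emph{jump} has value $g_i$ or $g_i^{-1}$, for an index $i$ of any stage, and cost $\tau(g_i)+ck_i$.
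\end{itemize}
Thus a jump is cheaper by $c$ than a complete ride on the corresponding main rail.

A \emph{route} is a finite sequence of moves that does not contain $\Delta+1$ consecutive rides of the same colour. Its value is the product of the values of its moves, and its cost is the sum of their costs. For $x\ne y$, define
\begin{align*}
d_1(x,y)&=c+\inf\{\text{cost of a route with value }x^{-1}y\},\\
d_2(x,y)&=c+\inf\{\text{cost of a route without jumps and with value }x^{-1}y\},
\end{align*}
and put $d_1(x,x)=d_2(x,x)=0$. Clearly $d_1\le d_2$.

\begin{lemma}\label{L:class}
Both $d_1$ and $d_2$ belong to $\DG$.
\end{lemma}

\begin{proof}
A route can be reversed at the same cost. Two routes can be joined by inserting the step of value $1$, which costs $c$. So $d_1$ and $d_2$ are left-invariant metrics. Using steps only gives $d_2(1,g)\le c|g|+c$. By Lemma~\ref{L:rail}, the value of a move has word length at most a fixed multiple of its cost. Hence both metrics are quasi-isometric to the word metric.

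Let $d$ be either metric, and let $x\ne y$. Take a route with value $x^{-1}y$, without jumps if $d=d_2$, whose cost $\Theta$ is at most $d(x,y)$. Starting from $x$, traverse it so that each move takes a time equal to its cost, as follows. For a step, wait for time $c$ and then move. For a ride, wait for time $c$ and then let the parameter vary at constant speed. For a jump, traverse the main rail at constant speed. This defines $\gamma:[0,\Theta]\to G$ from $x$ to $y$.

Given $t<t'$, truncate the moves that are in progress at times $t$ and $t'$; a truncated jump is a ride on a main rail. We obtain a route from $\gamma(t)$ to $\gamma(t')$ of cost at most $t'-t+2c$. So $d(\gamma(t),\gamma(t'))\le t'-t+3c$. Applying this bound on $[0,t]$ and $[t',\Theta]$, we also get
\[
d(\gamma(t),\gamma(t'))\ge d(x,y)-(t+3c)-(\Theta-t'+3c)\ge t'-t-6c .
\]
The values of $\gamma$ at integer times, followed by $y$, form a $(6c+1)$-chain.
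\end{proof}

\subsection{Removing jumps}

\begin{lemma}\label{L:remove}
We have $d_2\le d_1+\rho(d_1)$.
\end{lemma}

\begin{proof}
Suppose that a route contains a jump of value $g_i$ followed by at least $m=m_i$ further moves. We claim that this jump can be removed without changing the value or the cost of the route, and without creating new jumps.

Let $A_1,\dots,A_m$ be the $m$ moves after the jump. The value of each $A_l$ centralises some $H_{u_l}$. For a step this is (F2). For any other move, the value lies in $H_vH_{v'}$ for an edge $(v,v')$, and we take for $u_l$ the third vertex of a triangle on that edge. Put $k=k_i=\Delta(m+1)$, and choose a walk $v_0,v_1,\dots,v_k$ in $\Lambda$ with $v_{l\Delta}=u_l$ for $1\le l\le m$.

Since $\mathcal K_i$ has $m+3$ elements, it contains a colour $\kappa$ carried neither by the move just before the jump nor by any of the next $m+1$ moves after it. Write $D_j=D_{\kappa,j,v_j}$, so that $D_0=g_i$ and $D_k=1$. For $0\le l\le m$, let $R_l$ be the sequence of complete rides on the $\Delta$ rails $(D_j,D_{j+1})$ with $l\Delta\le j<(l+1)\Delta$. Its value is $D_{l\Delta}D_{(l+1)\Delta}^{-1}$. Replace the jump and the moves $A_1,\dots,A_m$ by
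\[
R_0\,A_1\,R_1\,A_2\cdots A_m\,R_m .
\]
By the choice of $\kappa$, the result is again a route. Its value is unchanged, because $D_{l\Delta}$ commutes with the value of $A_l$. The new rides cost
\[
\sum_{j=0}^{k-1}\bigl(\tau(D_j)-\tau(D_{j+1})+c\bigr)=\tau(g_i)+ck_i ,
\]
which is exactly the cost of the jump. This proves the claim. By reversing the route, we can likewise remove a jump of value $g_i^{-1}$ that is preceded by at least $m_i$ moves.

Now take a route from $x$ to $y\neq x$ of cost at most $d_1(x,y)$, and remove jumps for as long as possible. A remaining jump $g_i$ is among the last $m_i$ moves, and a remaining jump $g_i^{-1}$ is among the first $m_i$ moves. So at most $2m_i$ jumps remain for each index of each stage. Replace each of them by a complete ride on its main rail, at an extra cost of $c$.

If any jumps remained, let $n$ be the largest of their stages. Then $d_1(x,y)\ge T_n/2$, so by \eqref{E:T} the total extra cost is at most $\rho(d_1(x,y))$. Taking the infimum over the initial route proves the lemma.
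\end{proof}

\subsection{The difference is unbounded}

\begin{lemma}\label{L:gap}
Let $p=g_1g_2\cdots g_n$, where the $g_i$ belong to stage $n$. If $T=T_n$ is large enough, then $d_2(1,p)\ge d_1(1,p)+n$.
\end{lemma}

\begin{proof}
Put $E=\sum_i(\tau(g_i)+ck_i)$. A route made of $n$ jumps shows that $d_1(1,p)\le c+E$. Suppose, for a contradiction, that some route without jumps has value $p$ and cost less than $E+n$. Let $N$ be its number of moves. Let $\mu_i$ be the sum of the extents of its rides on the main rail $(g_i,\varnothing)$ of stage $n$. For a colour $\kappa$ of stage $n$, let $\nu_{\kappa,j}$ be the sum of the extents of its rides of colour $\kappa$ and level $j$.

\medskip
\textbf{(a) The number of moves is bounded.}
Let $W$ be the sum of $|\alpha|\lambda$ over all rides of the route. As $\tau$ has defect at most $1$, Lemma~\ref{L:rail} gives
\[
\sum_i\tau(g_i)-n\le\tau(p)\le W+M_0N .
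\]
The cost of the route is at least $W+cN+c\sum_ik_i|\mu_i|$. Therefore
\begin{equation}\label{E:budget}
(c-M_0)N+c\sum_{i=1}^nk_i|\mu_i|<c\sum_{i=1}^nk_i+2n .
\end{equation}
In particular, $N$ is bounded independently of $T$. Also, for large $T$, every ride satisfies $|\alpha|\lambda\le E+n\le2nT$.

\medskip
\textbf{(b) Conservation laws.}
From now on, implicit constants may depend on the earlier stages and on Steps 1 and 2 of stage $n$, but not on $T$ or on later stages. Let $\phi$ be one of the quasimorphisms chosen in Step 2 of stage $n$. By (a), $\phi(p)$ is the sum of $\phi$ over the values of the moves, up to $O(1)$.

Steps, and rides on rails of earlier stages, have finitely many possible values. So each of them contributes $O(1)$.

Consider a ride on a rail of a later stage. Its value is $(uu'^{-1})^{\pm1}$, where $u$ and $u'$ have at most $6nT+M$ letters each. By \eqref{E:L} and sparseness, each of $u,u'$ contains at most one letter that is not of the form $z_v$. Since $\phi(z_v)=0$ for all $v$, this ride also contributes $O(1)$.

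Finally, let $b$ be a word chosen in Step 2 of stage $n$. A subword $u$ of a power of $b$ is a power of $b$, multiplied on both sides by words from a finite set. Hence $\phi(u)=\tau(u)\phi(b)/\tau(b)+O(1)$. Write $\phi_{\kappa,0}=\phi_i$ for $\kappa\in\mathcal K_i$. By Lemma~\ref{L:rail}, a ride of stage $n$ and extent $\alpha$ contributes as follows, up to $O(1)$.
\begin{itemize}
\item On the main rail $(g_i,\varnothing)$, it contributes $\alpha T$ to $\phi_i$.
\item If it has colour $\kappa\in\mathcal K_i$ and level $j$, it contributes $\alpha2^{-j}T$ to $\phi_{\kappa,j}$. When $j+1<k_i$, it also contributes $-\alpha2^{-j-1}T$ to $\phi_{\kappa,j+1}$.
\item All its other contributions are zero.
\end{itemize}
On the other hand, $\phi_i(p)=T+O(1)$, and $\phi_{\kappa,j}(p)=O(1)$ for $j\ge1$. Comparing the two sides yields
\begin{equation}\label{E:flow}
\mu_i+\sum_{\kappa\in\mathcal K_i}\nu_{\kappa,0}=1+O(1/T),\qquad
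\nu_{\kappa,j}=\nu_{\kappa,j-1}+O(1/T)\quad(\kappa\in\mathcal K_i,\ 1\le j<k_i).
\end{equation}

\medskip
\textbf{(c) Conclusion.}
Call an index $i$ \emph{direct} if, for every $\kappa\in\mathcal K_i$, there is a level $j\in\{0,\dots,k_i-1\}$ at which the route has no ride of colour $\kappa$. In that case $\nu_{\kappa,j}=0$ for this $j$, so \eqref{E:flow} gives $\nu_{\kappa,0}=O(1/T)$ and then $\mu_i=1+O(1/T)$. We take $T$ so large that
\begin{equation}\label{E:direct}
ck_i|\mu_i|\ge ck_i-1\qquad\text{for every direct }i .
\end{equation}

Suppose first that all indices are direct. Then the route uses each of the $n$ main rails, so $N\ge n$. Now \eqref{E:budget} and \eqref{E:direct} give $(c-M_0)n<3n$, which contradicts \eqref{E:c}.

Otherwise, let $i$ be the largest index that is not direct. Some colour in $\mathcal K_i$ is then carried by at least $k_i=\Delta(m_i+1)$ rides. At most $\Delta$ of them can be consecutive, so they are separated by at least $m_i$ other moves. Thus $N\ge k_i+m_i$. Using \eqref{E:direct} for the indices greater than $i$, we deduce from \eqref{E:budget} and \eqref{E:m} that
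\[
(c-M_0)m_i-M_0k_i<c\sum_{i'<i}k_{i'}+3n\le m_i .
\]
But $k_i\le2\Delta m_i$, so by \eqref{E:c} the left-hand side is at least $m_i$. This is again a contradiction. Hence $d_2(1,p)\ge c+E+n$.
\end{proof}

Theorem~\ref{T:frame} follows from Lemmas~\ref{L:class}, \ref{L:remove} and \ref{L:gap}.

\section{Applications to mapping class groups and products}\label{S:appl}

By Theorem~\ref{T:frame}, to prove Theorem~\ref{T:fail} it suffices to exhibit commuting frames. The final assertion of Theorem~\ref{T:fail} then follows by taking $\rho$ sublinear.

\subsection{Mapping class groups}

Let $\Sigma$ be a closed orientable surface of genus $\mathsf g\ge3$, and let $G=\Mod(\Sigma)$. We use two known facts.
\begin{itemize}
\item[(M1)] A Dehn twist about an essential separating curve has positive stable commutator length \cite{EK01}. By Bavard duality \cite{Bav91}, some element of $Q(G)$ is positive on it.
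\item[(M2)] If a subsurface $Y\subset\Sigma$ supports pseudo-Anosov maps, then the restriction map $Q(G)\to Q(\Mod(Y))$ has infinite-dimensional image. This is due to Bestvina, Bromberg and Fujiwara \cite[Proposition 4.9]{BBF16}, who prove it even modulo homomorphisms.
\end{itemize}

\begin{proposition}\label{P:mcg}
The group $\Mod(\Sigma)$ has a commuting frame.
\end{proposition}

\begin{proof}
A \emph{handle} is an isotopy class of one-holed tori in $\Sigma$. Let $\mathcal H$ be the graph whose vertices are the handles, two of them being adjacent when they can be realised disjointly. The group $G$ acts transitively on the vertices.

We show that $\mathcal H$ is connected by Putman's trick \cite{Put08}. The Humphries generators of $G$ are the twists about curves $\gamma_0,\dots,\gamma_{2\mathsf g}$, where $\gamma_1,\dots,\gamma_{2\mathsf g}$ is a chain and $\gamma_0$ meets only $\gamma_4$ \cite[Chapter 4]{FM12}. Let $Y$ and $Y'$ be regular neighbourhoods of $\gamma_1\cup\gamma_2$ and $\gamma_5\cup\gamma_6$. Every generator except the twist about $\gamma_3$ fixes $Y$. That twist fixes $Y'$, so it sends $Y$ to a neighbour of $Y'$. Hence each generator keeps $Y$ in its own component, and $\mathcal H$ is connected.

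The complement of each $\gamma_i$ contains a handle. Take a finite connected subgraph of $\mathcal H$ that contains such a handle for every $i$ and has at least one edge. The complement of two disjoint handles has genus $\mathsf g-2\ge1$, so each edge of this subgraph can be completed to a triangle in $\mathcal H$. Adding these triangles gives the graph $\Lambda$.

For a vertex $Y$ of $\Lambda$, let $z_Y$ be the left twist about $\partial Y$. Let $B_Y$ be a finite symmetric generating set of the image of $\Mod(Y)$ in $G$. Then $H_Y$ is this image, $z_Y$ is central in it, and (F1) and (F2) hold. The elements $z_Y$ are all conjugate, so (M1) provides $\tau$.

Finally, fix $L\ge1$. For each $u\in H_Y$, the semigroup generated by $z_Y^LB_Y$ contains $z_Y^{Lm}u$ for some $m$. So an element of $Q(G)$ that vanishes on this semigroup and on $z_Y$ vanishes on all of $H_Y$. Thus (F3) follows from (M2).
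\end{proof}

\subsection{Direct products}

\begin{proposition}\label{P:prod}
A product $G=G_1\times\dots\times G_q$ of $q\ge3$ finitely generated acylindrically hyperbolic groups has a commuting frame.
\end{proposition}

\begin{proof}
Each $G_v$ contains a hyperbolically embedded subgroup $F(x_v,y_v)\times K_v$, where the first factor is free of rank two and $K_v$ is finite \cite[Theorem 2.24]{DGO17}. Homogeneous quasimorphisms on a hyperbolically embedded subgroup extend to the ambient group \cite{HO13}. So each element of $Q(F(x_v,y_v))$ extends to $G_v$, and then to $G$ through the projection onto $G_v$.

Let $\Lambda$ be the triangle with vertices $1,2,3$, and put $z_v=x_v$ and $B_v=\{1,y_v\}$. Let $\tau$ be the sum over $v$ of extensions of the exponent sum of $x_v$. Then (F1) and (F2) hold, and $\tau(z_v)=1$. The semigroup generated by $z_v^LB_v$ contains $x_v^{Lm}y_v$ for every $m\ge1$. The homogenised Brooks quasimorphism of the word $y_vx_v^{Lm}y_v$ equals $1$ on this element, and it vanishes on $x_v^{Lm'}y_v$ for $m'\ne m$. This proves (F3).
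\end{proof}

Propositions~\ref{P:mcg} and \ref{P:prod} complete the proof of Theorem~\ref{T:fail}.

\subsection{An example with word metrics}

When the group has a central direction, a much simpler construction is available. It adapts Breuillard's example \cite[\S8.3]{Bre14}, with the centre of the Heisenberg group replaced by a distorted subsemigroup of a hyperbolic group.

\begin{proposition}\label{P:word}
There are a hyperbolic group $\Gamma$ and two word metrics on $\Gamma\times\mathbb Z$ with the same MLS and unbounded difference.
\end{proposition}

\begin{proof}
Let
\[
\Gamma=\langle a,b,t\mid tat^{-1}=W_1,\ tbt^{-1}=W_2\rangle,
\]
where $W_1,W_2$ are positive words in $a,b$ of a common length $q\ge2$, chosen so that the presentation satisfies $C'(1/6)$. Two random positive words of large length will do, as the pieces then have length $O(\log q)$. The group $\Gamma$ is hyperbolic. Let $z$ generate the factor $\mathbb Z$. Let $d_2$ be the word metric of $\{a,b,t,az,bz\}$, and let $d_1\le d_2$ be obtained by adding $z$ to this generating set.

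Write $N\geq 2$ in base $q$ as $\sum_jN_jq^j$. The element $W=\prod_jt^ja^{N_j}t^{-j}$ is represented by a positive word of length exactly $N$ in $a,b$. It is also represented by a word of length $O(\log N)$ in $a^{\pm1},t^{\pm1}$. Writing $z^N=(Wz^N)W^{-1}$, we see that $|z^N|_2\le N+O(\log N)$. Since $z$ is central, the letters $z^{\pm1}$ in a $d_1$-geodesic word can be collected into a single power. Hence $d_2\le d_1+O(\log(2+d_1))$, and the two metrics have the same MLS.

Now take any word for $z^N$ in the generators of $d_2$. Suppose that $m$ of its letters equal $az$ or $bz$, and that it has $r$ other letters. Then $m\ge N$. Let $\Gamma\times\mathbb Z$ act on $\mathbb R$, with $a$ and $b$ acting by $x\mapsto x+1$, with $t$ acting by $x\mapsto qx$, and with $z$ acting trivially. The translation part of our word is zero. It is a sum of terms $\pm q^j$ with $|j|\le r$, of which at least $m$ are positive and at most $r$ are negative. So $Nq^{-r}\le rq^r$, which forces $r\to\infty$ as $N\to\infty$. As the word has length at least $N+r$ and $|z^N|_1\le N$, we conclude that $|z^N|_2-|z^N|_1\to\infty$.
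\end{proof}

\end{document}
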